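# Tight Lower Bounds for the Modal μ-Calculus Obtained by Interleaving Traces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Decision procedures and annotated proof systems for the modal μ-calculus rely on determinizing the automaton that follows traces through a tableau. For formulas of size $n$ and alternation depth $k$ this gives running time $2^{O(nk\log n)}$, hence $2^{O(n^2\log n)}$ in general, whereas the classical lower bound has a linear exponent. We show that validity is as hard as exhaustive search over $\Theta(nk\log n)$ bits. In particular, every language in $\mathrm{NTIME}(n^2\log n)$ reduces to validity by formulas of linear length. The quadratic exponent is therefore optimal, unless nondeterministic quadratic time can be simulated in deterministic time $2^{O(n^{2-\varepsilon})}$. For closure size with connectives of arbitrary arity, the same conclusion follows from the Satisfiability Hypothesis. Some hypothesis is needed, because validity is decidable in time $2^{O(n\log n)}$ if $\mathrm P=\mathrm{NP}$.

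**Keywords:** modal mu-calculus · satisfiability · determinization · cyclic proofs · fine-grained complexity

## 1 Introduction

*The modal μ-calculus.* The modal μ-calculus [15] adds least and greatest fixpoints to modal logic, and many temporal and dynamic logics are fragments of it. Its algorithms have traditionally depended on two parameters, the size $n$ of a formula and its alternation depth $k$. For model checking the cost of alternation has steadily shrunk: the problem is in quasi-polynomial time [4], and polynomial algorithms have recently been announced (see [24]). This paper determines the cost of alternation for validity or, equivalently, satisfiability.

*Automata and derivation systems.* A formula is valid iff it has a possibly infinite derivation in which every infinite branch carries a trace dominated by a greatest fixpoint [18]. A small nondeterministic parity automaton recognizes these branches. Determinizing it yields the exponential time algorithm of Emerson & Jutla [9], as well as the annotated proof systems of Jungteerapanich [14] and Stirling [21]. Dekker, Kloibhofer, Marti & Venema [8] made this passage from determinization constructions to proof systems explicit. Their system $\mathsf{BT}$ has $n^{O(mn)}$ annotated sequents, where $m$ is the largest even priority.

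*The cost of determinization.* The best known running time for deciding validity is $2^{O(nk\log n)}$ [13]. Since $k$ may be linear in $n$, the exponent is quadratic. The reduction of Fischer & Ladner [11] gives a lower bound whose exponent is at most linear. This leaves open whether the factor $k$ belongs to the logic or only to the method. A better determinization, or a procedure without determinization as in [16], might conceivably remove it.

*Our contribution.* We show that the factor belongs to the logic.

1. We reduce exhaustive search over $\Theta(nk\log n)$ bits to the validity of a formula of length $O(n)$ and alternation depth $O(k)$ (Theorem 3). This result is unconditional. The formula is guarded and uses a fixed set of letters and two names for bound variables, so it takes only $O(n)$ bits to write down.
2. We derive the matching lower bounds below (Theorems 4 and 5). They are conditional on hypotheses stated in Section 2.
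3. We observe, using a known determinization construction, that every valid formula has a cyclic proof of size $2^{O(n\log n)}$ (Proposition 1). Proving our lower bounds unconditionally would therefore separate P from NP.

| Size measure $n$ | Hypothesis | Time complexity of validity |
|---|---|---|
| closure size, connectives of any arity | Satisfiability Hypothesis (SH) | $2^{n^{2\pm o(1)}}$ |
| length | SH for quadratic time ($\mathrm{SH}_2$) | $2^{n^{2\pm o(1)}}$ |
| length | exhaustive search (ES) | $2^{\Theta(n^2\log n)}$, and $2^{\Theta(nk\log n)}$ at depth $k\ge5$ |

To our knowledge, no lower bound with exponent $n^{1+\varepsilon}$ was known for the μ-calculus, even conditionally.

*Related work.* Hardness results for Rabin and generalized parity games on explicit graphs go back to [9,7]. Lower bounds in terms of the number of Rabin pairs were derived from the Exponential Time Hypothesis by Calude et al. [4] and by Casares, Pilipczuk, Pilipczuk, Souza & Thejaswini [5]. The latter paper is closest to ours. From it we take the idea that a Rabin condition can force a player to answer comparisons according to one linear order, together with the argument by cycles which proves this. We stack many such orders, use them as the input of an arbitrary computation, and express the resulting quadratically many Rabin pairs by a formula of linear length. Our simulations of machines follow [6,11], and the reuse of two variables in a parity formula follows Berwanger [1].

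*Overview of paper.* Section 2 fixes notation and states the hypotheses. Section 3 reduces exhaustive search to games whose winning condition consists of interleaved parity conditions. Section 4 describes these games by short formulas and derives the lower bounds. Three proofs are deferred to the appendix.

## 2 Preliminaries

*Modal μ-calculus.* Formulas are given by

$$\varphi ::= p\mid \neg p\mid\bot\mid\top\mid\varphi\vee\varphi\mid\varphi\wedge\varphi\mid\Diamond\varphi\mid\Box\varphi\mid\mu z.\varphi\mid\nu z.\varphi,$$

where bound variables occur only positively. Negation and implication are defined by De Morgan duality. The *length* $|\varphi|$ is the number of symbols. The *closure* of $\varphi$ is the least set containing $\varphi$ that is closed under unfolding fixpoints and under taking the arguments of Boolean and modal operators. Its size is at most $|\varphi|$. A *wide* formula may use conjunctions and disjunctions of any finite arity.

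For the formulas that we construct, we bound the number of blocks of like fixpoint operators on each branch of the syntax tree. This number bounds all the usual notions of alternation depth. Logarithms are binary.

We use the standard evaluation game [2]. Verifier moves at $\vee$ and $\Diamond$, Falsifier moves at $\wedge$ and $\Box$, and from a bound variable play returns to its binder. Verifier wins an infinite play iff the outermost binder to which play returns infinitely often is a $\nu$. A formula is true at a point iff Verifier has a winning strategy there.

The following upper bound is known [13]; see [12] for the treatment of unguarded formulas.

**Theorem 1.** *Validity of a formula of length $n$ and alternation depth at most $k$, where $k\geq 1$, is decidable in time $2^{O(nk\log n)}$.*

Indeed, the trace automaton has $O(n)$ states and $O(k)$ priorities. Its determinization gives a parity game with $2^{O(nk\log n)}$ positions and $O(nk)$ priorities, to which [4] applies. The argument is insensitive to the arity of connectives. Up to a factor $|\varphi|^{O(1)}$, it also works with closure size in place of length.

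*Rabin games.* A Rabin condition on a finite game graph is a family of pairs $(G,B)$ of sets of vertices. It holds for a play that, for some pair, visits $G$ infinitely often and $B$ finitely often. Such games are determined. If the player with the Rabin condition wins, then he has a *positional* winning strategy, that is, one depending only on the current vertex [9,23].

*Hypotheses.* The first hypothesis is the Satisfiability Hypothesis of Stearns & Hunt [20]. The other two are formulated for the present purpose.

- **SH.** For no $\varepsilon>0$ is the satisfiability of CNF formulas of length $L$ decidable in time $2^{O(L^{1-\varepsilon})}$.
- **SH₂.** For no $\varepsilon>0$ do we have $\mathrm{NTIME}(L^2)\subseteq\mathrm{DTIME}(2^{O(L^{2-\varepsilon})})$.
- **ES.** There are $\delta>0$ and a polynomial-time relation $R$ for which the following problem cannot be solved in time $O(2^{\delta m})$: given $m$ and a string $x$ with $|x|\le m^{1/3}$, decide whether $R(x,y)$ holds for some $y\in\{0,1\}^m$.

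SH amounts to the analogue of $\mathrm{SH}_2$ for nondeterministic linear time. Thus $\mathrm{SH}_2$ implies SH by padding, just as $\mathrm{EXP}\ne\mathrm{NEXP}$ implies $\mathrm P\neq\mathrm{NP}$.

We do not assume the Exponential Time Hypothesis, whose refutation was recently announced [19]; see also [22]. That refutation does not save a fixed power in the exponent, and SH has been proposed as a replacement [17]. Note also that the verifier in ES may take time far greater than $m$.

## 3 Games with interleaved tracks

### 3.1 Game machines

A *game machine* $M$ is a one-tape Turing machine without halting states. For each state and scanned symbol it has two transitions, numbered $0$ and $1$, which may coincide. Each state is owned by one of two players, *Prover* (he) and *Builder* (she). Some states are marked $a$, some others are marked $b$, and the rest are unmarked.

The machine starts on the first cell of a nonempty word $w$. At every step the owner of the state chooses the transition. The result is an infinite *play*, whose *output* is the sequence of marks that it visits. We call $(M,w)$ *$D$-bounded* if, in every play, the head stays on the cells of $w$ and the output is an infinite sequence of *blocks*

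$$a^{p_0}b\;\;a^{p_1}b\;\;a^{p_2}b\;\cdots\qquad\text{with } 0\le p_t\le D.$$

We distribute the numbers $p_t$ cyclically over $n$ tracks and put a parity condition on each.

**Definition 1.** Let $(M,w)$ be $D$-bounded and $n\ge1$. For $0\le i<n$, *track $i$* of a play is the sequence $p_i,p_{i+n},p_{i+2n},\dots$. A track is *even* or *odd* according to the parity of the largest number occurring on it infinitely often. In the game $\mathcal G(M,w,n)$, Prover wins a play if some track is odd, and Builder wins if all tracks are even.

Add two counters to each configuration: the number of earlier marks $b$ modulo $n$, and the number of marks $a$ since the last of them. Then $\mathcal G(M,w,n)$ becomes a Rabin game for Prover on a finite graph. There is one pair $(G,B)$ for each track $i$ and odd $p\le D$. Here $G$ consists of the $b$-marked vertices with counters $(i,p)$, and $B$ of those with counters $(i,p')$ for some $p'>p$.

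### 3.2 Guessing with the winning condition

Fix a polynomial-time relation $R$ on binary strings. An *instance* is a tuple $(x,m,n,d)$ with

$$n\ge2,\qquad 1\le d\le n,\qquad |x|\le n^2,\qquad 2^m\le (n!)^d .$$

Note that $m\le n^3$. The instance is *short* if $|x|\le n$, and *positive* if $R(x,y)$ holds for some $y\in\{0,1\}^m$. For instances, polynomial time means polynomial in $n$.

We want Prover to win iff the instance is positive. The machine will have only $O(n)$ cells, so there is no room to write down $y$. Instead, Prover thinks of $y$ as a tuple of $d$ linear orders on the tracks. In each round Builder challenges the computation of $R$ until Prover has to assert one comparison in one of the orders. The machine then forgets the assertion, and the winning condition alone keeps the assertions consistent.

*Profiles.* A *profile* is a tuple ${\prec}=(\prec_1,\dots,\prec_d)$ of strict linear orders on $\{0,\dots,n-1\}$. Its *table* has one bit for each $\ell\in\{1,\dots,d\}$ and $i<j$, which is $1$ iff $i\prec_\ell j$. The numbers

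$$|\{i<j : i\prec_\ell j\}|\in\{0,\dots,j\}\qquad(1\le\ell\le d,\ 0\le j<n),$$

read as digits in a mixed radix, put the profiles in bijection with $\{0,\dots,(n!)^d-1\}$. Let $y(\prec)$ consist of the last $m$ binary digits of the number of $\prec$. This string is computable from the table in polynomial time, and every string in $\{0,1\}^m$ arises in this way.

*The verifier.* Let $V$ be a deterministic machine with one two-way infinite tape. Its input is a header encoding the instance, followed by the table of a profile $\prec$, and it tests $R(x,y(\prec))$. It starts on cell $0$, the first cell of the header, and repeats its last configuration once it has finished. For a suitable integer constant $c_0$ it finishes within $T=2^{c_0n}$ steps.

A *cell symbol* is a tape symbol, paired with the state if the head is on the cell. We may assume that $V$ accepts iff cell $0$ carries a fixed cell symbol $\mathit{acc}$ at time $T$. The symbol of cell $u$ at time $t+1$ is a fixed function $F$ of the symbols of cells $u-1,u,u+1$ at time $t$.

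*Rounds.* A *claim* is a triple $(t,u,\sigma)$. It is *correct* for a profile if, in the run of $V$ on that profile, cell $u$ carries $\sigma$ at time $t$. A *round* starts with the claim $(T,0,\mathit{acc})$ and proceeds from a claim $(t,u,\sigma)$ as follows.

1. If $t>0$, Prover names cell symbols $\sigma_{-1},\sigma_0,\sigma_1$. If $F(\sigma_{-1},\sigma_0,\sigma_1)\ne\sigma$, the round ends with outcome *false*. Otherwise Builder picks $e\in\{-1,0,1\}$, and the round continues from $(t-1,u+e,\sigma_e)$.
2. If $t=0$ and cell $u$ lies outside the table, its symbol does not depend on the profile. The outcome is *true* if this symbol is $\sigma$, and *false* otherwise.
3. If $t=0$ and cell $u$ holds the table entry for $\ell$ and $i<j$, the outcome is the *comparison* $[i<_\ell j]$ if $\sigma=1$, the comparison $[j<_\ell i]$ if $\sigma=0$, and *false* otherwise.

A profile *satisfies* a comparison $[i<_\ell j]$ if $i\prec_\ell j$. At the end of a round $n$ blocks are output, so that one number is appended to each track:

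| Outcome | Numbers appended |
|---|---|
| *false* | $0$ on every track |
| *true* | $1$ on every track |
| $[i<_\ell j]$ | $2\ell-1$ on track $i$, $\ 2\ell$ on track $j$, $\ 0$ elsewhere |

Let $M_R$ be a game machine that plays such rounds forever. For a short instance, its word $w$ consists of the header followed by $O(n)$ cells of work space. This suffices, because $t,|u|\le T$ are stored in binary and a table entry is located by arithmetic on numbers of $O(n)$ bits. After each round the machine erases the work space and returns to its initial configuration. The machine depends only on $R$, and $(M_R,w)$ is $2d$-bounded.

**Theorem 2.** *A short instance is positive iff Prover has a winning strategy in $\mathcal G(M_R,w,n)$.*

*Proof.* Suppose that the instance is positive, and fix a profile $\prec$ accepted by $V$. Prover always names the three symbols that really occur in the run on $\prec$. Then all claims are correct. Hence the outcome *false* never occurs, and $\prec$ satisfies every comparison that does.

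If only finitely many rounds end in a comparison, then all tracks are eventually constant $1$ and Prover wins. Otherwise let $\ell$ be largest such that some comparison $[i<_\ell j]$ occurs infinitely often. Among these comparisons choose one whose left side $i$ is least with respect to $\prec_\ell$. Track $i$ receives $2\ell-1$ infinitely often. It receives $2\ell$ only from comparisons $[i'<_\ell i]$. These have $i'\prec_\ell i$, so they occur finitely often. Larger numbers occur finitely often by the choice of $\ell$. Thus track $i$ is odd.

Conversely, suppose that Prover wins, and fix a positional winning strategy. All rounds begin at the same vertex of the Rabin game, namely the initial configuration with both counters zero. So there is one set $O$ of outcomes that Builder can bring about against this strategy, and she can bring about any of them in any round.

The outcome *false* is not in $O$, since repeating it forever makes all tracks constant $0$. Moreover, for each $\ell$ the relation $\{(i,j) : [i<_\ell j]\in O\}$ is acyclic. Otherwise Builder could run through the comparisons of a cycle forever. Every track on the cycle would receive $2\ell$ infinitely often and nothing larger, and every other track would be constant $0$. Builder would win this play.

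Extend each of these $d$ relations to a linear order. The resulting profile $\prec$ satisfies every comparison in $O$. We show by induction on $t$ that every claim $(t,u,\sigma)$ that can be reached against the strategy is correct for $\prec$.

For $t=0$ the outcome is *true* or a comparison satisfied by $\prec$, so the claim is correct. For $t>0$, Prover's symbols satisfy $F(\sigma_{-1},\sigma_0,\sigma_1)=\sigma$, as *false* is not in $O$. All three successor claims can be reached, so they are correct, and hence so is $(t,u,\sigma)$.

In particular $(T,0,\mathit{acc})$ is correct, which means that $R(x,y(\prec))$ holds. ∎

## 4 Lower bounds

### 4.1 Formulas for games

The game $\mathcal G(M,w,n)$ has about $nD/2$ Rabin pairs, and a formula listing them would be too long. We use a single nest of $D+1$ fixpoints that serves all tracks in turn. A trace enters the nest to read one block, and then waits outside while the next $n-1$ blocks go by. The nest has length $O(D)$ and the waiting loop has length $O(n)$.

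Let $(M,w)$ be $D$-bounded. Let $C$ consist of the cell symbols of $M$ and a separator $\#$. We write a configuration as a word of length $s=|w|+1$ beginning with $\#$. A *type* is a triple $(\sigma,g,h)\in C\times\{0,1\}\times\{0,1\}$.

A stream of types is a *record* of a play if its symbols spell the successive configurations and each head cell carries the number of the chosen transition. This number is stored in $g$ if Prover owns the state, and in $h$ if Builder does. All other bits are arbitrary.

Let $\sigma_0\cdots\sigma_s$ be the initial configuration followed by $\#$. Since $M$ acts locally, there is a function $f$ from triples of types to $C$, depending only on $M$, with the following property.

> (∗) A stream $\tau_0\tau_1\cdots$ is a record of a play iff its first symbols are $\sigma_0\cdots\sigma_s$ and, for all $i\geq 0$, the symbol of $\tau_{i+s+1}$ is $f(\tau_i,\tau_{i+1},\tau_{i+2})$.

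Here $f$ returns the next symbol of the middle cell, and returns $\#$ if that cell is a separator. The implication from right to left follows by induction on configurations.

We use the elements of $C$, together with $g$ and $h$, as proposition letters, and read a type as a conjunction of literals. The propositional formula $\mathit{One}$ says that exactly one letter of $C$ holds. We write $a$ for the disjunction of the cell symbols whose state is marked $a$, and likewise $b$.

**Definition 2.** Let $\eta_p$ be $\nu$ for even $p$ and $\mu$ for odd $p$, and read $z_{D+1}$ as $\bot$. For $0\le p\le D$ put

$$
\begin{aligned}
\mathit{Init}&=\sigma_0\wedge\Box(\sigma_1\wedge\Box(\cdots\wedge\Box\sigma_s)),\\
\mathit{Step}&=\textstyle\bigwedge_{\tau,\tau',\tau''}\big(\tau\to\Box(\tau'\to\Box(\tau''\to\Box^{s-1}f(\tau,\tau',\tau'')))\big),\\
\mathit{Skip}(\varphi)&=\mu v.\big((b\wedge\Box\varphi)\vee(\neg b\wedge\Box v)\big),\\
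P_{-1}&=\mathit{Skip}^n(z_0),\\
P_p&=\eta_pz_p.\big((a\wedge\Box z_{p+1})\vee(b\wedge P_{p-1})\vee(\neg a\wedge\neg b\wedge\Box z_p)\big),\\
\Psi&=\mathit{Init}\wedge\nu z.\big(\mathit{One}\wedge\Diamond g\wedge\Diamond\neg g\wedge\mathit{Step}\wedge(b\to P_D)\wedge\Box z\big).
\end{aligned}
$$

The argument of $\mathit{Skip}$ occurs once in it, and $P_{p-1}$ occurs once in $P_p$. So for fixed $M$ the formula $\Psi$ has length $O(|w|+n+D)$. It is guarded and has alternation depth at most $D+3$.

Two names for bound variables suffice. The only fixpoint variable free in $P_p$ is $z_{p+1}$, so we may name $z_p$ according to the parity of $p$. The variable $z$ and all copies of $v$ can take the name used for odd $p$.

**Lemma 1.** *Let $r$ be a point of a model at which $b$ holds. Suppose that every point reachable from $r$, including $r$, has a successor and satisfies $\mathit{One}$. Suppose also that on every infinite path from $r$ the marks after $r$ form an infinite sequence $a^{q_1}b\,a^{q_2}b\cdots$ with all $q_j\le D$. Then $P_D$ holds at $r$ iff, on every such path, the largest number occurring infinitely often in $q_n,q_{2n},q_{3n},\dots$ is even.*

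*Proof.* In the bodies of $P_p$ and $\mathit{Skip}$, the disjuncts begin with propositional tests of which exactly one is true. Verifier loses unless she picks that disjunct, and Falsifier loses if he then challenges the test. So the only real choices are Falsifier's choices of successors, and the relevant plays correspond to the infinite paths from $r$.

Fix such a path. Suppose that play is at some $P_p$ at the mark $b$ ending block $j$, where $r$ counts as the end of block $0$. Without leaving this point, play descends through $P_{p-1},\dots,P_0$ to $\mathit{Skip}^n(z_0)$. Each copy of $\mathit{Skip}$ advances until it has passed one mark $b$, the first copy passing the current one. Hence play reaches $z_0$ just after the end of block $j+n-1$.

From there on, an unmarked point leads from $z_p$ to $z_p$, and a mark $a$ leads from $z_p$ to $z_{p+1}$. At the end of block $j+n$, play is therefore at $P_q$ with $q=q_{j+n}\le D$. The outermost binder to which it has returned during this finite phase is that of $z_q$.

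The whole play is a succession of such phases, for $j=0,n,2n,\dots$. Thus the outermost binder to which it returns infinitely often is $\eta_q z_q$, where $q$ is the largest number occurring infinitely often in $q_n,q_{2n},\dots$. This binder is a $\nu$ iff $q$ is even. ∎

**Lemma 2.** *The formula $\Psi$ is satisfiable iff Builder has a winning strategy in $\mathcal G(M,w,n)$.*

*Proof.* We first note that $\Psi$ holds at a point $r$ iff

1. every point reachable from $r$ satisfies $\mathit{One}$ and has successors with both values of $g$, and
2. every infinite path from $r$ is a record of a play won by Builder.

Indeed, given (1), property (∗) shows that $\mathit{Init}$ and the global truth of $\mathit{Step}$ say exactly that all infinite paths from $r$ are records. Lemma 1 then applies at every reachable point where $b$ holds. At the end of block $t$, the formula $P_D$ says that track $t\bmod n$ is even on all continuations. So the global truth of $b\to P_D$ says that all tracks of all paths are even.

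Suppose that $\Psi$ holds at $r$. During a play Builder constructs a path from $r$, adding $s$ points for each configuration. She chooses successors arbitrarily, except at a head cell whose state belongs to Prover. There she waits for his move and picks a successor with the corresponding value of $g$, which exists by (1). At a head cell whose state is hers, she plays the value of $h$ at the point she has picked. By (2) and induction, the path spells the configurations of the play. It is thus a record of this play, and by (2) Builder wins.

Conversely, fix a winning strategy for Builder. Take the tree $\{0,1\}^*$, and let $g$ hold at the strings ending in $1$. We assign the other letters by induction on depth. The head cells at depths below $ts$ on a branch determine the first $t$ moves of a play, and hence its configuration at time $t$. Write this configuration at depths $ts,\dots,ts+s-1$. If its state belongs to Builder, set $h$ at the head cell according to her strategy. Let $h$ be false elsewhere. Every branch is now a record of a play following the strategy, so (1) and (2) hold at the root. ∎

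### 4.2 Hardness of validity

We can now state the main result.

**Theorem 3 (Reduction).** *For every polynomial-time relation $R$ there is a constant $c$ such that the following can be computed in polynomial time:*

1. *from a short instance $(x,m,n,d)$, a formula $\varphi$ of length at most $cn$;*
2. *from any instance $(x,m,n,d)$, a wide formula $\varphi$ of closure size at most $cn$.*

*In both cases $\varphi$ is valid iff $R(x,y)$ holds for some $y\in\{0,1\}^m$, and $\varphi$ has alternation depth at most $2d+3$. Moreover, $\varphi$ is guarded, uses two names for bound variables, and takes its letters from a finite set depending only on $R$.*

*Proof.* For (1), let $\varphi=\neg\Psi$, where $\Psi$ is the formula for $\mathcal G(M_R,w,n)$ with $D=2d$. Since $|w|=O(n)$ and $d\le n$, its length is $O(n)$. By Lemma 2 it is valid iff Builder has no winning strategy. By determinacy this holds iff Prover has one, and by Theorem 2 iff the instance is positive.

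For (2) we move $x$ from the tape into the Boolean structure of the formula. The details are in the appendix. ∎

**Corollary 1.** *Every language in $\mathrm{NTIME}(L^2\log L)$ has a polynomial-time reduction to validity that maps inputs of length $L$ to formulas of $O(L)$ bits.*

*Proof.* Take a machine for the language that has binary choices and runs for at most $m=KL^2\lceil\log L\rceil$ steps on inputs of length $L\ge2$, where $K$ is a positive integer. Let $R(x,y)$ say that it accepts $x$ within $|y|$ steps using the choices $y$. Put $n=d=2KL$. As $n!\ge n^{n/2}$, we have $d\log(n!)\ge 2K^2L^2\log(2L)\ge m$. So $(x,m,n,d)$ is a short instance, and Theorem 3(1) applies. ∎

The next theorem shows that the exponent $nk$ of Theorem 1 is optimal up to a factor $n^{o(1)}$. The case $\alpha=1$ is the unrestricted validity problem.

**Theorem 4.** *Let $0<\alpha\le1$ be rational and let $\varepsilon>0$. No algorithm decides validity in time $2^{O(n^{1+\alpha-\varepsilon})}\cdot|\varphi|^{O(1)}$ for all $n$ and all $\varphi$ of alternation depth at most $n^\alpha$ that are*

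1. *formulas of length at most $n$, assuming $\mathrm{SH}_2$;*
2. *wide formulas of closure size at most $n$, assuming $\mathrm{SH}$.*

*Proof.* We may assume $\varepsilon<1$. For (1), consider any language in $\mathrm{NTIME}(L^2)$. Choose $R$ as in Corollary 1 and let $m=K|x|^2$ bound the running time, with $K\geq1$. For (2), let $x$ be a CNF formula, let $m=|x|$, and let $R(x,y)$ say that $y$ begins with a satisfying assignment. In both cases put

$$n=\max\{4,\lceil m^{1/(1+\alpha)}\rceil\},\qquad d=\lceil n^\alpha\rceil .$$

As $n!\ge2^n$, we have $(n!)^d\ge2^m$. Also $m\le n^2$. So $(x,m,n,d)$ is an instance, and in case (1) it is short.

Theorem 3 gives a formula of the relevant size at most $cn$ and of depth at most $2d+3\le7n^\alpha$. For $N=\lceil\max\{c,7^{1/\alpha}\}\rceil\cdot n$, its size is at most $N$ and its depth at most $N^\alpha$. The supposed algorithm thus decides the original problem in time $2^{O(m^{1-\varepsilon/(1+\alpha)})}$. This contradicts $\mathrm{SH}_2$ in case (1) and SH in case (2). ∎

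The reduction loses only a constant factor in the exponent. Under ES it therefore matches Theorem 1 exactly, including the logarithm. The calculation is in the appendix.

**Theorem 5.** *Assume ES. There is $\varepsilon>0$ with the following property. Let $k(n)$ be any integer function, computable in time polynomial in $n$, such that*

$$5\le k(n)\le\max\{5,n\}\quad\text{and}\quad k(n)\le k(n+1)\le k(n)+1.$$

*Then no algorithm decides validity in time $O(2^{\varepsilon nk(n)\log n})$ for all $n$ and all formulas of length at most $n$ and alternation depth at most $k(n)$.*

*Remark 1.* In every conjunction of $\Psi$, at most one conjunct has a free fixpoint variable. The lower bounds therefore hold already for satisfiability in Kozen's aconjunctive fragment [15].

*Remark 2.* All fragments containing PDL have an EXPTIME-complete satisfiability problem, so alternation can be removed in polynomial time up to equisatisfiability. By Theorems 1 and 4, under $\mathrm{SH}_2$ no such translation into a fragment of bounded depth has output length $O(n^{2-\varepsilon})$.

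*Remark 3.* One should not expect Theorem 4(1) to follow from SH by a reduction. Up to renaming there are only $2^{O(n\log n)}$ formulas of length $n$, so a table of that size decides them all. A polynomial-time reduction from CNF formulas of length $L$ to μ-calculus formulas of length $L^{1-\varepsilon}$ would give circuits of size $2^{O(L^{1-\varepsilon}\log L)}$ for propositional satisfiability.

### 4.3 Short cyclic proofs

As explained in [8], any deterministic automaton for the trace condition gives an annotated proof system. Choosing a Rabin automaton with few states has the following consequence, proved in the appendix.

**Proposition 1.** *Every valid formula of closure size $n$ has a cyclic proof, presented as a graph with $2^{O(n\log n)}$ nodes, that can be checked in time $2^{O(n\log n)}\cdot|\varphi|^{O(1)}$. If $\mathrm P=\mathrm{NP}$, then validity is decidable within this time bound.*

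*Remark 4.* The quadratic exponent is thus the cost of finding a proof. Under $\mathrm{SH}_2$, no sound proof system with polynomial-time proof checking admits a search procedure that proves all valid formulas of length $n$ in time $2^{O(n^{2-\varepsilon})}$. Running such a procedure with a clock and checking its output would contradict Theorem 4(1).

## 5 Conclusions and Future Work

We have shown that $n$ traces passing through $k$ alternating fixpoints can hold a guess of $\Theta(nk\log n)$ bits, and that a formula of length $O(n)$ can run an arbitrary polynomial-time test on this guess. Under the stated hypotheses, decision procedures based on determinization are therefore optimal for the modal μ-calculus. The lower bounds carry over to all logics that contain it, such as the two-way, graded and hybrid μ-calculi.

Two questions remain. First, a subquadratic exponent for validity implies the failure of $\mathrm{SH}_2$, and it follows from $\mathrm P=\mathrm{NP}$. We do not know a natural statement about complexity classes to which it is equivalent.

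Second, our reduction uses many traces at once, each of which visits all priorities. It would be useful to identify natural fragments of unbounded alternation depth that exclude this behaviour and have a quasi-linear exponent.

## A Appendix

### A.1 Hardness of validity

*Proof of Theorem 3(2).* Pad $x$ with zeros and view it as a matrix $(x_{ij})_{1\le i,j\le n}$. The verifier $V$ and the rounds are as before, but the word $w$ now contains only $m$, $n$, $d$, the length of $x$, and $O(n)$ cells of work space.

The game machine needs a bit of $x$ only in case 2 of a round. To obtain $x_{ij}$, it prepares $2n$ consecutive cells of which exactly the $i$-th and the $(n+j)$-th carry a special symbol $\star$. It moves its head to the cell just left of them and enters a *query state*. This state belongs to Builder, and the machine takes the number of her transition as the answer.

Call a play *legal* if all answers are right. Restricted to legal plays, the game is still a finite Rabin game whose rounds are those of Section 3.2 and all begin at the same vertex. The proof of Theorem 2 applies unchanged, so Prover wins the restricted game iff the instance is positive.

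Let $q$ be the disjunction of the cell symbols containing the query state. For $e\in\{0,1\}$ put

$$\theta_e=\bigvee_{i=1}^n\Big(\Box^i{\star}\;\wedge\bigvee_{j\,:\,x_{ij}=e}\Box^{n+j}{\star}\Big),\qquad \mathit{Query}=q\to\big((h\wedge\theta_1)\vee(\neg h\wedge\theta_0)\big).$$

Obtain $\Psi'$ from $\Psi$ by adding the conjunct $\mathit{Query}$ under $\nu z$.

Consider a model that satisfies condition (1) in the proof of Lemma 2 and in which all infinite paths from the root are records. Fix a finite path to a point where $q$ holds. The current configuration is determined by the earlier moves on this path, so the next $2n$ symbols are the same on all continuations. If they encode $(i,j)$, then for $1\le u\le2n$ the formula $\Box^u\star$ holds at the point iff $u\in\{i,n+j\}$. Hence $\theta_e$ holds there iff $x_{ij}=e$.

The global truth of $\mathit{Query}$ therefore says exactly that all recorded plays are legal. Both constructions in the proof of Lemma 2 now show that $\Psi'$ is satisfiable iff Builder wins the restricted game.

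The wide formula $\mathit{Query}$ contains no fixpoints or bound variables. It has length $O(n^3)$ and only $O(n)$ distinct subformulas, and the rest of $\Psi'$ has length $O(n)$. So $\varphi=\neg\Psi'$ has closure size $O(n)$, and it inherits the other syntactic properties from $\neg\Psi$. ∎

*Proof of Theorem 5.* Take $R$ and $\delta$ from ES, and let $c\ge10$ be an integer as in Theorem 3. Put $\varepsilon=\delta/(4c^3)$, which does not depend on $k$. Define

$$d(n)=\min\big\{n,\ \lfloor(k(cn)-3)/2\rfloor\big\}.$$

Then $1\le d(n)\le n$ and $2d(n)+3\le k(cn)$. Moreover $d(n)\ge k(cn)/c$, because $k(cn)\le cn$ and $\lfloor(j-3)/2\rfloor\ge j/10$ for all $j\ge5$.

Given $m$ and $x$ with $|x|\le m^{1/3}$, let $n\ge2$ be least such that $(n!)^{d(n)}\ge2^m$. Then $m\le n^3$, so $(x,m,n,d(n))$ is a short instance. Theorem 3(1) turns it into a formula of length at most $N=cn$ and depth at most $k(N)$.

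If $m$ is large, then so is $n$, and the minimality of $n$ gives

$$m>d(n-1)\log((n-1)!)\ \ge\ \frac{k(N-c)\,n\log n}{2c}.$$

We also have $k(N)\le k(N-c)+c\le c\,k(N-c)$ and $\log N\le2\log n$. Hence

$$N\,k(N)\log N\ \le\ 2c^2\,k(N-c)\,n\log n\ <\ 4c^3m .$$

An algorithm with running time $O(2^{\varepsilon Nk(N)\log N})$ would thus solve the search problem in time $O(2^{\delta m})$, contrary to ES. ∎

### A.2 Short cyclic proofs

*Proof of Proposition 1.* We use three known facts.

- A formula $\varphi$ is valid iff it has a derivation in the sequent calculus $\mathsf{NW}$ all of whose infinite branches carry a $\nu$-trace. The sequents are subsets of the closure of $\varphi$, and the successful branches are recognized by a nondeterministic parity automaton with $O(n)$ states over an alphabet of size $2^{O(n)}$. See [18] and [8, Sections 2 and 4.2].
- A nondeterministic parity automaton with $O(n)$ states can be transformed into an equivalent deterministic Rabin automaton with $2^{O(n\log n)}$ states and polynomially many pairs [3]. The construction takes time polynomial in this bound and the size of the alphabet.
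- It is decidable in polynomial time whether all infinite paths from a vertex of a finite graph satisfy a given Rabin condition [10].

Annotate each sequent with a state of the deterministic automaton, and consider the following game. Prover chooses a rule instance whose conclusion is the current sequent, his opponent chooses a premise, and the automaton makes the corresponding transition. Prover wins at axioms, loses if no rule applies, and wins an infinite play iff the Rabin condition holds.

This game has $2^{O(n\log n)}$ positions, and Prover's winning strategies are the $\mathsf{NW}$-proofs of $\varphi$. If $\varphi$ is valid, he therefore has a positional winning strategy. Its graph is the required cyclic proof. To check it, one verifies the rule applications and annotations, and applies the third fact.

Thus validity has certificates that can be checked in time $2^{O(n\log n)}\cdot|\varphi|^{O(1)}$. Padding the input to this length gives a language in NP. If $\mathrm P=\mathrm{NP}$, that language is decidable in polynomial time, which yields the stated bound. ∎
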